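# The density zero ideal can be diagonalized without adding dominating reals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal Z$ be the ideal of sets of asymptotic density zero. We construct in ZFC a proper forcing that diagonalizes $\mathcal Z$ and preserves all unbounded families, answering a question of Raghavan. We also prove that $\mathfrak b<\operatorname{cov}^*(\mathcal Z)$ and $\operatorname{non}^*(\mathcal Z)<\mathfrak d$ are each consistent, with arbitrary regular uncountable values. The results extend to all tall non-pathological analytic P-ideals, and fail for a pathological one.

## 1. Introduction

Put $\bar d(A)=\limsup_k|A\cap k|/k$ and $\mathcal Z=\{A\subseteq\omega:\bar d(A)=0\}$. Let $\mathcal I$ be a tall ideal on a countable set.

- $\operatorname{cov}^*(\mathcal I)$ is the least size of a family $\mathcal F\subseteq\mathcal I$ such that every infinite set has infinite intersection with a member of $\mathcal F$.
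- $\operatorname{non}^*(\mathcal I)$ is the least size of a family $\mathcal Y$ of infinite sets such that every member of $\mathcal I$ has finite intersection with a member of $\mathcal Y$.
- A forcing *diagonalizes* $\mathcal I$ if it adds an infinite set that has finite intersection with every member of $\mathcal I\cap V$.

### Previous results

Laflamme [La2] showed that every $F_\sigma$ ideal can be diagonalized by a proper $\omega^\omega$-bounding forcing. For $\mathcal Z$ the following is known.

- Hernández-Hernández and Hrušák [HH] proved $\min\{\mathfrak b,\operatorname{cov}(\mathcal N)\}\le\operatorname{cov}^*(\mathcal Z)\le\max\{\mathfrak b,\operatorname{non}(\mathcal N)\}$, and
$$\operatorname{cov}^*(\mathcal Z)\le\operatorname{non}(\mathcal M),\qquad \operatorname{cov}(\mathcal M)\le\operatorname{non}^*(\mathcal Z).\tag{1}$$
- Raghavan and Shelah [RS] proved $\operatorname{cov}^*(\mathcal Z)\le\mathfrak d$ and $\mathfrak b\le\operatorname{non}^*(\mathcal Z)$. They showed that Laflamme's theorem fails for $\mathcal Z$.
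- Raghavan [Ra] proved $\operatorname{cov}^*(\mathcal Z)\le\max\{\mathfrak b,\mathfrak s(\mathfrak{pr})\}$ and $\min\{\mathfrak d,\mathfrak r\}\le\operatorname{non}^*(\mathcal Z)$, where $\mathfrak s(\mathfrak{pr})$ is a variant of the splitting number. He also showed that every Suslin ccc forcing that diagonalizes $\mathcal Z$ adds a dominating real.
- Cieślak, Gappo, Martínez-Celis and Yamazoe [CGMY] proved $\operatorname{cov}^*(\mathcal Z)\le\operatorname{cov}(\mathcal E)$, $\operatorname{non}(\mathcal E)\le\operatorname{non}^*(\mathcal Z)$ and $\operatorname{cov}^*(\mathcal Z)\le\operatorname{non}^*(\mathcal Z)$. Here $\mathcal E$ is the $\sigma$-ideal generated by closed null sets.

Raghavan [Ra, Question 38] asked whether a proper forcing can diagonalize $\mathcal Z$ without adding dominating reals. The density versions of Mathias forcing studied in [LMS] and [Li] all add dominating reals. The corresponding problem for cardinal invariants is whether ZFC proves $\operatorname{cov}^*(\mathcal Z)\le\mathfrak b$. It is recorded as open in May 2026 in [Ci]. We settle both problems, and the dual of the second.

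### New results

**Theorem A.** There is a proper forcing that diagonalizes $\mathcal Z$ and keeps every unbounded family $\mathcal B\subseteq\omega^\omega$ of the ground model unbounded. In particular, it adds no dominating real.

**Theorem B.** For any regular uncountable cardinals $\kappa$ and $\lambda$, some ccc forcing forces
$$\mathfrak b=\min\{\kappa,\lambda\},\qquad \mathfrak d=\max\{\kappa,\lambda\},\qquad \operatorname{cov}^*(\mathcal Z)=\operatorname{non}^*(\mathcal Z)=\lambda .$$
So $\mathfrak b<\operatorname{cov}^*(\mathcal Z)$ is consistent (take $\kappa<\lambda$), and so is $\operatorname{non}^*(\mathcal Z)<\mathfrak d$ (take $\lambda<\kappa$).

**Theorem C.**

1. The forcing of Theorem A diagonalizes every tall non-pathological analytic P-ideal $\mathcal I$. In the models of Theorem B, $\operatorname{non}^*(\mathcal I)\le\lambda\le\operatorname{cov}^*(\mathcal I)$ for all such $\mathcal I$.
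2. There is a tall analytic P-ideal $\mathcal J$ for which ZFC proves $\operatorname{cov}^*(\mathcal J)\le\mathfrak b$ and $\mathfrak d\le\operatorname{non}^*(\mathcal J)$. Every forcing that diagonalizes $\mathcal J$ adds a dominating real.

### Method and credit

A related notion is the *closed Fréchet limit* of [CGMY, §5], which refines Mejía's Fréchet limit [Me]. A set $Q$ of conditions is closed-Fr-linked if every sequence in $Q$ has a limit in $Q$ that forces infinitely many of its terms into the generic filter. Limits keep $\mathfrak b$ small. Since the limit stays in $Q$, one can take limits of limits.

We use a similar closure property of constraints on a finitely additive measure. A sequence of constraints with a common bound $r$ has a limit along any sufficiently unbounded function. The limit consists of constraints of the same form with the same $r$ (Lemma 1), so the operation can be repeated transfinitely. Countably many constraints make a measure vanish on $\mathcal Z$.

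The passage back to forcing (Lemma 2) uses a second closed limit. By Fatou's lemma, the elements of measure at least $q$ in a measure algebra form a closed-Fr-linked set, with $\limsup$ as the limit.

The construction is a measure analogue of Canjar's ultrafilters [Ca], in the combinatorial form of [HM] and [CRZ]. Section 4 is modelled on forcing with $F_\sigma$ filters [La1], [BR]. Section 5 follows the matrix iterations of Blass–Shelah [BS] and Brendle–Fischer [BF], with measures in place of ultrafilters.

## 2. Constraints and their limits

A *measure* is a finitely additive probability measure on $\mathcal P(\omega)$. The measures form a compact subset of $[0,1]^{\mathcal P(\omega)}$. A *density measure* is a measure $\mu$ with $\mu(A)\le\bar d(A)$ for all $A$. An example is the limit of $|A\cap k|/k$ along a free ultrafilter.

A *model* is a transitive model of ZFC. A measure in a model $M$ has domain $\mathcal P(\omega)\cap M$, and statements about it are evaluated in $M$.

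For $X\subseteq[\omega]^{<\omega}$, call a set $A$ *$X$-free* if no subset of $A$ belongs to $X$. A *constraint* is a pair $(X,r)$ with $X\subseteq[\omega]^{<\omega}$ and $r\ge0$ real. A measure $\mu$ *satisfies* $(X,r)$ if
$$\mu(A)\le r\quad\text{for every $X$-free }A\subseteq\omega .$$
This is a closed condition on $\mu$. Hence a set of constraints is satisfiable as soon as its finite subsets are. We need two examples.

**(E1)** For $C\subseteq\omega$ let $X_C=\{\{k\}:k\notin C\}$. Then $\mu$ satisfies $(X_C,r)$ if and only if $\mu(C)\le r$.

**(E2)** For $m\ge1$ and rational $r>0$, let $Y_{m,r}$ be the set of finite $a$ such that $|a\cap k|>rk$ for some $k\ge m$. A set $A$ is $Y_{m,r}$-free if and only if $|A\cap k|\le rk$ for all $k\ge m$. Let $\Gamma_0$ be the countable set of all constraints $(Y_{m,r},r)$. Then $\mu$ satisfies $\Gamma_0$ if and only if $\mu$ is a density measure.

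A *test* is a pair $T=(\langle X_n:n<\omega\rangle,r)$ such that each $(X_n,r)$ is a constraint. It is a *$\mu$-test* if $\mu$ satisfies every $(X_n,r)$. The *limit of $T$ along* $f\in\omega^\omega$ is the countable set of constraints
$$T^f=\Big\{\Big(\bigcup_{n\ge l}\big(X_n\cap\mathcal P(f(n))\big),\ r\Big):l<\omega\Big\}.$$
Thus a measure $\nu$ satisfies $T^f$ if and only if, for all $A$,
$$\nu(A)>r\ \Longrightarrow\ A\cap f(n)\text{ includes a member of }X_n\text{ for infinitely many }n.\tag{2}$$
For a set $\mathcal T$ of tests put $\mathcal T^f=\bigcup_{T\in\mathcal T}T^f$.

Each constraint $(X,r)$ gives a *constant test* $T$, with $X_n=X$ for all $n$. A measure satisfying $T^f$ satisfies $(X,r)$. The converse holds when $f$ is the identity.

**Lemma 1.** In a model $M$, let $\mu$ be a measure and $\mathcal T$ a countable set of $\mu$-tests. There is $h\in\omega^\omega\cap M$ with the following property. For every model $N\supseteq M$ (possibly $N=M$) and every $f\in\omega^\omega\cap N$ with $f\not\le^*h$, the set $\mathcal T^f$ is satisfiable in $N$.

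*Proof.* Work in $M$. Fix $n$ and a finite sequence $\tau=(T_j)_{j<m}$ from $\mathcal T$, with repetitions allowed. Write $T_j=(\langle X^j_i:i<\omega\rangle,r_j)$.

Call $(a_j)_{j<m}\in\mathcal P(k)^m$ *bad at level $k$* if each $a_j$ is $X_n^j$-free, but no probability measure $\rho$ on the finite set $k$ has $\rho(a_j)\le r_j$ for all $j$. If $(a_j)$ is bad at level $k$ and $k'<k$, then $(a_j\cap k')$ is bad at level $k'$. So the bad tuples form a finitely branching tree.

Suppose this tree has an infinite branch, with union $(A_j)_{j<m}$. Each $A_j$ is $X_n^j$-free, so $\mu(A_j)\le r_j$. Choose a point in each atom of the finite algebra generated by the $A_j$, and give the point the $\mu$-measure of its atom. This defines a finitely supported probability measure $\rho$ with $\rho(A_j)\le r_j$ for all $j$. If $k$ contains the support of $\rho$, then $(A_j\cap k)$ is not bad, a contradiction.

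By König's lemma there is a level $h_\tau(n)$ with no bad tuple. Let $h$ eventually dominate each of the countably many functions $h_\tau$.

Now work in $N$ and let $f\not\le^*h$. By compactness it suffices to satisfy finitely many of the inequalities imposed by $\mathcal T^f$. They have the form $\nu(A_j)\le r_j$ for $j<m$. Here $\tau=(T_j)_{j<m}$ is a sequence from $\mathcal T$, and $A_j\cap f(n)$ is $X_n^j$-free for all $n\ge l_j$.

Choose $n\ge\max_jl_j$ with $f(n)\ge k:=h_\tau(n)$. Each $A_j\cap k$ is $X^j_n$-free, and no tuple is bad at level $k$. So there is a probability measure $\rho$ on $k$ with $\rho(A_j\cap k)\le r_j$ for all $j$. The measure $\nu(A)=\rho(A\cap k)$ satisfies the given inequalities. ∎

## 3. Mathias forcing over a measure

A *chain* is a sequence $\mathbf A=\langle A_j:j<\omega\rangle$ of subsets of $\omega$ with $A_{j+1}\subseteq A_j$. Put $\mu(\mathbf A)=\lim_j\mu(A_j)$. Chains are intersected termwise. Define
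$$\mathbb Q(\mu)=\{(s,\mathbf A):s\in[\omega]^{<\omega},\ \mathbf A\text{ a chain},\ \mu(\mathbf A)>0\}.$$
Put $(t,\mathbf B)\le(s,\mathbf A)$ if $s\subseteq t\subseteq s\cup A_0$ and $B_j\subseteq A_j$ for all $j$. Conditions $(s,\mathbf A)$ and $(t,\mathbf B)$ are compatible if and only if
$$t\setminus s\subseteq A_0,\qquad s\setminus t\subseteq B_0,\qquad\mu(\mathbf A\cap\mathbf B)>0.\tag{3}$$
In that case $(s\cup t,\mathbf A\cap\mathbf B)$ extends both.

Let $\widehat A$ be the clopen subset of $\beta\omega$ determined by $A$, and put $\widehat{\mathbf A}=\bigcap_j\widehat{A_j}$. Let $\hat\mu$ be the countably additive regular Borel probability on $\beta\omega$ with $\hat\mu(\widehat A)=\mu(A)$. Then $\hat\mu(\widehat{\mathbf A})=\mu(\mathbf A)$. Incompatible conditions with the same $s$ give sets of positive measure with null intersection. Hence $\mathbb Q(\mu)$ is ccc.

If $\mu$ is a density measure, then **$\mathbb Q(\mu)$ diagonalizes $\mathcal Z$**. To see this, let $\dot x$ name the union of the first coordinates of the generic filter. It is forced to be infinite, because $A_0$ is infinite for every condition $(s,\mathbf A)$. For $Z\in\mathcal Z$, the pair $(s,\langle A_j\setminus Z\rangle_j)$ is a condition below $(s,\mathbf A)$, and it forces $\dot x\cap Z\subseteq s$.

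An *array* in $\mathbb Q(\mu)$ is a family $\langle p_{n,i}:n<\omega,\ i\in J_n\rangle$, with $J_n\subseteq\omega$, each of whose rows $\{p_{n,i}:i\in J_n\}$ is predense. Given an array and $f\in\omega^\omega$, put
$$D_l(f)=\{p_{n,i}:n\ge l,\ i\in J_n,\ i<f(n)\}.$$

Every name $\dot g$ for an element of $\omega^\omega$ has an array with $p_{n,i}\Vdash\dot g(n)\le i$. Indeed, take a maximal antichain deciding $\dot g(n)$, and give its countably many members distinct indices, each at least the value decided. Call this an *array for $\dot g$*. For such an array:
$$\text{if a generic filter $G$ meets every }D_l(f),\text{ then }f\not\le^*\dot g^G.\tag{4}$$

**Lemma 2.** In a model $M$, let $\mu$ be a density measure and $\langle p_{n,i}\rangle$ an array in $\mathbb Q(\mu)$. Then $M$ contains a countable set $\mathcal T$ of $\mu$-tests with the following property.

Let $N\supseteq M$ be a model, let $f\in\omega^\omega\cap N$, and let $\nu$ be a measure in $N$ satisfying $\mathcal T^f$. Then every $D_l(f)$ is a predense subset of $\mathbb Q(\nu)$.

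If the indexed rows of the array are all equal, then the tests in $\mathcal T$ are constant.

*Proof.* Write $p_{n,i}=(t_{n,i},\mathbf B^{n,i})$. For finite $s$ and arbitrary $A\subseteq\omega$, put
$$I_n(s,A)=\{i\in J_n:\ i<|A|,\ \ t_{n,i}\setminus s\subseteq A,\ \ s\setminus t_{n,i}\subseteq B^{n,i}_0\},$$
$$F_n(s,A)=\bigcup_{i\in I_n(s,A)}\widehat{\mathbf B^{n,i}} .$$
These sets increase with $A$. Moreover $I_n(s,A)$ is the increasing union of the finite sets $I_n(s,A\cap k)$. Steps 1 and 2 take place in $M$.

*Step 1. For all $n,s,A$ we have $\hat\mu(\widehat A\setminus F_n(s,A))=0$.*

Suppose this measure is $\varepsilon>0$. Then $A$ is infinite. For each $i\in I_n(s,A)$ choose a term $C_i$ of $\mathbf B^{n,i}$ with $\mu(C_i)<\mu(\mathbf B^{n,i})+\varepsilon2^{-i-2}$. Put
$$A_j=A\setminus\bigcup\{C_i:i\in I_n(s,A),\ i<j\}.$$
Then $A_0=A$ and $\mu(A_j)\ge\varepsilon/2$ for all $j$. So $(s,\mathbf A)$ is a condition, and it is compatible with some $p_{n,i}$. By (3), $i\in I_n(s,A)$. But then $A_{i+1}\cap C_i=\emptyset$, so $\mu(\mathbf A\cap\mathbf B^{n,i})=0$. This contradicts (3).

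*Step 2. The tests.*

Let $\mathcal A$ be the countable algebra of sets generated by all the $B_j^{n,i}$. For finite $s$, $C\in\mathcal A$ and rational $q\ge0$, let $T_{s,C,q}$ be the test given by
$$X_n=\{a\in[C]^{<\omega}:\hat\mu(F_n(s,a)\cap\widehat C)>q\},\qquad r=q+\mu(\omega\setminus C).$$
This is a $\mu$-test. Indeed, if $\mu(A)>r$ then $\mu(A\cap C)>q$. By Step 1, $\hat\mu(F_n(s,A\cap C)\cap\widehat C)>q$. By countable additivity, $A\cap C\cap k\in X_n$ for large $k$. So $A$ is not $X_n$-free.

Let $\mathcal T$ consist of all the tests $T_{s,C,q}$, together with the constant tests given by $(X_C,\mu(C))$ for $C\in\mathcal A$. The last assertion of the lemma is clear.

*Step 3. Predensity.*

Work in $N$, with $f$ and $\nu$ as in the statement. By (E1), applied to $C$ and to its complement, $\nu$ agrees with $\mu$ on $\mathcal A$. So every $p_{n,i}$ belongs to $\mathbb Q(\nu)$. Also, for finite $a$ and $C\in\mathcal A$, the number $\hat\nu(F_n(s,a)\cap\widehat C)$ computed in $N$ equals $\hat\mu(F_n(s,a)\cap\widehat C)$ computed in $M$. Both are equal to
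$$\lim_j\mu\Big(C\cap\bigcup_{i\in I_n(s,a)}B_j^{n,i}\Big).$$

Fix $(s,\mathbf A)\in\mathbb Q(\nu)$ and put
$$A=A_0,\qquad E_n=F_n(s,A\cap f(n)),\qquad L=\bigcap_l\bigcup_{n\ge l}E_n .$$
We show that $\hat\nu(\widehat A\setminus L)=0$.

Let $C\in\mathcal A$ and let $q$ be rational with $0\le q<\nu(A\cap C)$. Then
$$\nu(A\cup(\omega\setminus C))>q+\mu(\omega\setminus C).$$
Apply (2) to this set and the test $T_{s,C,q}$. The members of $X_n$ are subsets of $C$. So for infinitely many $n$, some member of $X_n$ is included in $A\cap f(n)$. For these $n$ we have $\hat\nu(E_n\cap\widehat C)>q$. By Fatou's lemma, $\hat\nu(L\cap\widehat C)\ge q$.

Since $q$ was arbitrary, the inequality
$$\hat\nu(\widehat A\cap S)\le\hat\nu(L\cap S)$$
holds for every $S=\widehat C$ with $C\in\mathcal A$. By the monotone class theorem it holds throughout the $\sigma$-algebra generated by these sets. That $\sigma$-algebra contains $L$. Taking $S=\beta\omega\setminus L$ gives $\hat\nu(\widehat A\setminus L)=0$.

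Now fix $l$. The set $\widehat{\mathbf A}\subseteq\widehat A$ has positive measure, and it is covered by $\bigcup_{n\ge l}E_n$ up to a null set. So there are $n\ge l$ and $i\in I_n(s,A\cap f(n))$ with $\nu(\mathbf A\cap\mathbf B^{n,i})>0$. By (3), $(s,\mathbf A)$ is compatible with $p_{n,i}$. Finally $i<|A\cap f(n)|\le f(n)$, so $p_{n,i}\in D_l(f)$. ∎

## 4. Proof of Theorem A

Let $\mathbb S$ consist of the countable satisfiable sets $\Gamma\supseteq\Gamma_0$ of constraints, ordered by reverse inclusion. By compactness $\mathbb S$ is $\sigma$-closed, so it adds no reals.

If $H$ is $\mathbb S$-generic, then $\bigcup H$ is finitely satisfiable in $V[H]$, and hence satisfiable there. Let $\dot\mu$ name a measure satisfying $\bigcup H$. It is a density measure by (E2). The forcing
$$\mathbb S*\mathbb Q(\dot\mu)$$
is $\sigma$-closed followed by ccc. So it is proper, and it diagonalizes $\mathcal Z$ by Section 3. Fix an unbounded family $\mathcal B\in V$.

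**Claim.** In $V[H]$, for every countable set $\mathcal T$ of $\mu$-tests there is $f\in\mathcal B$ such that $\mu$ satisfies $\mathcal T^f$.

*Proof.* Such a $\mathcal T$ is coded by a real, so it lies in $V$. Work in $V$, and let $\Gamma$ be any condition forcing that $\mathcal T$ consists of $\dot\mu$-tests. It suffices to find $f\in\mathcal B$ such that $\Gamma\cup\mathcal T^f$ is a condition.

Let $\rho$ be a measure satisfying $\Gamma$. Then $\mathcal T$ consists of $\rho$-tests. Otherwise there are a constraint $(X,r)$ occurring in a test from $\mathcal T$ and an $X$-free set $A$ with $\rho(A)>r$. Then
$$\Gamma\cup\{(X_{\omega\setminus A},\rho(\omega\setminus A))\}$$
is a condition, witnessed by $\rho$. It forces $\dot\mu(A)>r$, contrary to the choice of $\Gamma$.

Apply Lemma 1 to $\rho$ and to $\mathcal T$ together with the constant tests given by $\Gamma$. This yields a function $h$. Choose $f\in\mathcal B$ with $f\not\le^*h$. Then $\Gamma\cup\mathcal T^f$ is satisfiable. ∎

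In $V[H]$, let $\dot g$ be a $\mathbb Q(\mu)$-name for an element of $\omega^\omega$. Take an array for $\dot g$, obtain $\mathcal T$ from Lemma 2, and obtain $f\in\mathcal B$ from the Claim. Apply Lemma 2 with $M=N=V[H]$ and $\nu=\mu$. It shows that every $D_l(f)$ is predense. By (4), $\mathbb Q(\mu)$ forces $f\not\le^*\dot g$. So $\mathcal B$ remains unbounded. ∎

## 5. Proof of Theorem B

### 5.1. Extending measures

Let $M\subseteq N$ be models. A function $c$ is *unbounded over $M$* if $c\not\le^*g$ for all $g\in\omega^\omega\cap M$.

For posets $\mathbb Q\in M$ and $\mathbb Q'\in N$, write $\mathbb Q\lessdot_M\mathbb Q'$ if $\mathbb Q$ is a suborder of $\mathbb Q'$, incompatibility is preserved, and every maximal antichain of $\mathbb Q$ lying in $M$ is maximal in $\mathbb Q'$. We omit the subscript when $M=N=V$.

For a measure $\mu$ in $M$, let $\Sigma(\mu)$ be the set of constraints in $M$ that $\mu$ satisfies. Since constraints are coded by reals, this set is definable from $\mu$ in any larger model. For a measure $\nu$ in $N$ and $c\in\omega^\omega\cap N$, write

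- $\mu\prec\nu$ if $\Sigma(\mu)\subseteq\Sigma(\nu)$;
- $\mu\prec_c\nu$ if $\nu$ satisfies $T^c$ for every $\mu$-test $T\in M$.

The relation $\prec$ is transitive. Constant tests show that $\mu\prec_c\nu$ implies $\mu\prec\nu$. If $\mu\prec\nu$, then $\nu$ extends $\mu$ by (E1). If in addition $\mu$ is a density measure, then so is $\nu$ by (E2).

**Lemma 3.**

1. If $\mu$ is a measure in $M$ and $c\in N$ is unbounded over $M$, then there is a measure $\nu$ in $N$ with $\mu\prec_c\nu$.
2. Let $M_\alpha\subseteq N$, for $\alpha<\gamma$, be an increasing sequence of models. Let $\mu_\alpha$ be a measure in $M_\alpha$, with $\mu_\alpha\prec\mu_\beta$ for $\alpha<\beta$. If $\langle\mu_\alpha:\alpha<\gamma\rangle\in N$, then there is a measure $\nu$ in $N$ with $\mu_\alpha\prec\nu$ for all $\alpha$.

*Proof.* For the first part, Lemma 1 shows that $\mathcal T^c$ is satisfiable in $N$ for every finite set $\mathcal T\in M$ of $\mu$-tests. Apply compactness in $N$.

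For the second part, a finite subset of $\bigcup_\alpha\Sigma(\mu_\alpha)$ is contained in a single $\Sigma(\mu_\alpha)$. Apply Lemma 1 to its constant tests, with $f=h+1$. This shows that the finite subset is satisfiable in $N$. Apply compactness again. ∎

**Lemma 4.** Let $\mu$ be a density measure in $M$ and $\nu$ a measure in $N$.

1. If $\mu\prec\nu$, then $\mathbb Q(\mu)=\mathbb Q(\nu)\cap M$ and $\mathbb Q(\mu)\lessdot_M\mathbb Q(\nu)$.
2. If $\mu\prec_c\nu$ and $G$ is $\mathbb Q(\nu)$-generic over $N$, then $c$ is unbounded over $M[G\cap\mathbb Q(\mu)]$.

*Proof.* For the first part, $\nu$ extends $\mu$. This gives the equality, and by (3) incompatibility is preserved. Given a maximal antichain in $M$, use one fixed enumeration of it as every row of an array. The tests given by Lemma 2 are then constant. So $\mu\prec\nu$ implies that $\nu$ satisfies $\mathcal T^{\mathrm{id}}$. By Lemma 2 the antichain is predense in $\mathbb Q(\nu)$.

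For the second part, let $\dot g\in M$ be a $\mathbb Q(\mu)$-name for an element of $\omega^\omega$. Take in $M$ an array for $\dot g$ and the set $\mathcal T$ of Lemma 2. Since $\nu$ satisfies $\mathcal T^c$, the filter $G$ meets every $D_l(c)$. The filter $G\cap\mathbb Q(\mu)$ is generic over $M$ by the first part, so (4) applies. ∎

### 5.2. The iteration

We use three standard facts about matrix iterations, from [BS] and [BF].

**(F1)** If $\mathbb P\lessdot\mathbb P'$ and $\mathbb P'$ forces $\dot{\mathbb Q}\lessdot_{V^{\mathbb P}}\dot{\mathbb Q}'$, then $\mathbb P*\dot{\mathbb Q}\lessdot\mathbb P'*\dot{\mathbb Q}'$.

**(F2)** Let $\langle\mathbb P_\xi\rangle_{\xi\le\eta}$ and $\langle\mathbb P'_\xi\rangle_{\xi\le\eta}$ be finite support iterations of limit length $\eta$, with $\mathbb P_\xi\lessdot\mathbb P'_\xi$ for all $\xi<\eta$. Then $\mathbb P_\eta\lessdot\mathbb P'_\eta$. If moreover $c\in V^{\mathbb P'_0}$ is forced to be unbounded over $V^{\mathbb P_\xi}$ for each $\xi<\eta$, then it is forced to be unbounded over $V^{\mathbb P_\eta}$.

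**(F3)** If $\mathbb Q\in M\subseteq N$, $c\in N$ is unbounded over $M$, and $G$ is $\mathbb Q$-generic over $N$, then $c$ is unbounded over $M[G]$.

Let $\delta$ be the ordinal product $\kappa\cdot\lambda$. It has cofinality $\lambda$ and cardinality $\max\{\kappa,\lambda\}$. Fix a function $e$ from the odd ordinals below $\delta$ to $\kappa$ that takes each value cofinally often.

For each $\alpha\le\kappa$ we define a finite support iteration $\langle\mathbb P_{\alpha,\xi}:\xi\le\delta\rangle$ of ccc forcings $\dot{\mathbb Q}_{\alpha,\xi}$. Write $V_{\alpha,\xi}$ for the extension by $\mathbb P_{\alpha,\xi}$. The conditions of all iterands are coded by reals, and we use nice names for them.

The initial forcing is $\mathbb P_{\alpha,0}=\operatorname{Fn}(\alpha\times\omega,\omega)$. It adds Cohen reals $c_\beta\in\omega^\omega$ for $\beta<\alpha$. By recursion on $\xi$ we maintain:

- **(a)** $\mathbb P_{\alpha,\xi}\lessdot\mathbb P_{\beta,\xi}$ for $\alpha\le\beta\le\kappa$;
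- **(b)** for $\alpha<\kappa$, $\mathbb P_{\alpha+1,\xi}$ forces that $c_\alpha$ is unbounded over $V_{\alpha,\xi}$;
- **(c)** $\mathbb P_{\kappa,\xi}=\bigcup_{\alpha<\kappa}\mathbb P_{\alpha,\xi}$.

These hold for $\xi=0$. At limit $\xi$, (a) and (b) follow from (F2), and (c) holds because supports are finite.

*From $\xi$ to $\xi+1$, for even $\xi$.* By recursion on $\alpha\le\kappa$, choose $\mathbb P_{\alpha,\xi}$-names for a $\prec$-increasing sequence of measures $\mu_\alpha$ in $V_{\alpha,\xi}$, as follows.

- Let $\mu_0$ be any density measure in $V_{0,\xi}$.
- Given $\mu_\alpha$, use (b) and Lemma 3(1) to obtain $\mu_{\alpha+1}$ with $\mu_\alpha\prec_{c_\alpha}\mu_{\alpha+1}$.
- At a limit $\gamma\le\kappa$, use Lemma 3(2). The sequence of earlier measures belongs to $V_{\gamma,\xi}$, because the sequence of their names belongs to $V$.

All the $\mu_\alpha$ are density measures. Put $\mathbb Q_{\alpha,\xi}=\mathbb Q(\mu_\alpha)$. Then (a) and (b) hold at $\xi+1$ by Lemma 4 and (F1).

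*From $\xi$ to $\xi+1$, for odd $\xi$.* Let $\mathbb Q_{\alpha,\xi}$ be trivial for $\alpha\le e(\xi)$. For $\alpha>e(\xi)$, let it be Hechler forcing as computed in $V_{e(\xi),\xi}$, which is $\sigma$-centered. Then (a) follows from (F1). Clause (b) is immediate for $\alpha\le e(\xi)$, and follows from (F3) for $\alpha>e(\xi)$.

*Clause (c) at successors.* A nice $\mathbb P_{\kappa,\xi}$-name for a real involves countably many conditions. By (c) at $\xi$, it is a $\mathbb P_{\alpha,\xi}$-name for all large $\alpha<\kappa$. In both cases above, $\mathbb Q_{\alpha,\xi}=\mathbb Q_{\kappa,\xi}\cap V_{\alpha,\xi}$ for all large $\alpha<\kappa$. So (c) holds at $\xi+1$.

### 5.3. The final model

Work in $V_{\kappa,\delta}$. By (c) and the ccc, every real belongs to some $V_{\alpha,\xi}$ with $\alpha<\kappa$ and $\xi<\delta$. The iteration $\langle\mathbb P_{\kappa,\xi}\rangle_\xi$ has finite supports and nontrivial iterands, so it adds Cohen reals cofinally often. Since $\operatorname{cf}\delta=\lambda$,
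$$\mathfrak b\le\operatorname{non}(\mathcal M)\le\lambda\le\operatorname{cov}(\mathcal M)\le\mathfrak d.\tag{5}$$

*The invariants of $\mathcal Z$.* For even $\xi$, the forcing $\mathbb Q_{\kappa,\xi}$ adds an infinite set $x_\xi$ that is almost disjoint from every member of $\mathcal Z\cap V_{\kappa,\xi}$. Any fewer than $\lambda$ members of $\mathcal Z$ lie in one such $V_{\kappa,\xi}$. Hence $\operatorname{cov}^*(\mathcal Z)\ge\lambda$. The sets $x_\xi$, for $\xi$ in a cofinal set of $\lambda$ even ordinals, witness $\operatorname{non}^*(\mathcal Z)\le\lambda$. By (1) and (5), both invariants equal $\lambda$.

*The value of $\mathfrak b$.* Every real lies in some $V_{\alpha,\delta}$ with $\alpha<\kappa$, and by (b) it does not dominate $c_\alpha$. So $\{c_\alpha:\alpha<\kappa\}$ is unbounded. With (5) this gives $\mathfrak b\le\min\{\kappa,\lambda\}$. Conversely, fewer than $\min\{\kappa,\lambda\}$ reals lie in a single $V_{\alpha,\xi}$ with $\alpha<\kappa$ and $\xi<\delta$. They are dominated by the Hechler real added at any odd $\eta>\xi$ with $e(\eta)=\alpha$.

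*The value of $\mathfrak d$.* The last argument also shows that the Hechler reals form a dominating family. So $\mathfrak d\le\max\{\kappa,\lambda\}$. Fewer than $\kappa$ reals lie in a single $V_{\alpha,\delta}$ with $\alpha<\kappa$, and none of them dominates $c_\alpha$. So $\mathfrak d\ge\kappa$. Finally $\mathfrak d\ge\lambda$ by (5). ∎

## 6. Proof of Theorem C

For a lower semicontinuous submeasure $\varphi$ on $\omega$, put $\operatorname{Exh}(\varphi)=\{A:\lim_n\varphi(A\setminus n)=0\}$. This is an analytic P-ideal. An analytic P-ideal is *non-pathological* if it equals $\operatorname{Exh}(\varphi)$ for some $\varphi$ that is the pointwise supremum of the nonnegative additive set functions below it.

### Part 1

Let $\mathcal I=\operatorname{Exh}(\varphi)$ be tall, with $\varphi$ of this kind. It is known that $\mathcal I$ is Katětov below $\mathcal Z$ [Hr]. We recall why, with a finite-to-one map.

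Since $\omega\notin\mathcal I$, there are $\varepsilon>0$, disjoint finite sets $K_n$, and probability measures $\rho_n$ on $K_n$ with $\varepsilon\rho_n\le\varphi$. Choose $n(j)\to\infty$ so slowly that $2^{-j}|K_{n(j)}|\to0$. Let $\pi$ map $[2^j,2^{j+1})$ into $K_{n(j)}$ so that the number of preimages of each point $y$ in this interval is within $1$ of $2^j\rho_{n(j)}(\{y\})$. Define $\pi(0)$ arbitrarily.

Then $\pi$ is finite-to-one. For $A\in\mathcal I$ we have $\rho_n(A\cap K_n)\to0$, so $\pi^{-1}[A]\in\mathcal Z$.

If an infinite set $x$ is almost disjoint from $\pi^{-1}[A]$, then $\pi[x]$ is infinite and almost disjoint from $A$. So every forcing that diagonalizes $\mathcal Z$ diagonalizes $\mathcal I$. For the same reason $\operatorname{cov}^*(\mathcal Z)\le\operatorname{cov}^*(\mathcal I)$ and $\operatorname{non}^*(\mathcal I)\le\operatorname{non}^*(\mathcal Z)$. ∎

### Part 2

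The argument uses two unbounded functions in succession, as in the computation of $\operatorname{non}(K_{\mathrm{Fin}\otimes\mathrm{Fin}})$ in [CGMY].

For $n\ge1$, let $P_n$ be the finite set of sequences $u=(u_k)_{k<n}$ with $u_k\subseteq n$ and $|u_k|\le2^k$. Put $P=\bigcup_nP_n$. For $k,j<n$, give the weight $2^{-k}$ to the set
$$W^n_{k,j}=\{u\in P_n:j\notin u_k\}.$$
For $A\subseteq P_n$, let $\varphi_n(A)$ be the minimum of $1$ and the total weights of all covers of $A$ by such sets. This is a submeasure on $P_n$.

A family of total weight at most $1$ has at most $2^k$ members with first index $k$. Taking $u_k$ to be the set of their second indices gives a point $u\in P_n$ that the family does not cover. Hence $\varphi_n(P_n)=1$, and
$$\mathcal J=\{A\subseteq P:\varphi_n(A\cap P_n)\to0\}$$
is a proper ideal. It equals $\operatorname{Exh}(\varphi)$ for $\varphi(A)=\sup_n\varphi_n(A\cap P_n)$, so it is an analytic P-ideal.

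For $f,g\in\omega^\omega$ put
$$Z_{f,g}=\bigcup\{W^n_{k,f(k)}:\ \max\{k,f(k)\}<n\le g(k)\}.$$
Then $\varphi_n(Z_{f,g}\cap P_n)\le\sum\{2^{-k}:g(k)\ge n\}$, which tends to $0$. So $Z_{f,g}\in\mathcal J$.

**Claim.** For every infinite $Y\subseteq P$ there is $h_Y\in\omega^\omega$ with the following property. For every $f\not\le^*h_Y$ there is $h_{Y,f}\in\omega^\omega$ such that $Y\cap Z_{f,g}$ is infinite for all increasing $g\not\le^*h_{Y,f}$.

*Proof.* Choose $u^i\in Y$ of strictly increasing lengths so that, for each $k$, the sets $u^i_k$ converge in $2^\omega$ as $i\to\infty$. The limit has at most $2^k$ elements. Let $h_Y(k)$ be an upper bound for it.

Let $f\not\le^*h_Y$, so that $D=\{k:f(k)>h_Y(k)\}$ is infinite. For $k\in D$ we have $f(k)\notin u^i_k$ for all large $i$. So there is $n(k)>\max\{k,f(k)\}$ such that $Y$ meets $W^{n(k)}_{k,f(k)}$. Put $h_{Y,f}(l)=n(\min(D\setminus l))$.

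If $g$ is increasing and $g\not\le^*h_{Y,f}$, then $g(k)\ge n(k)$ for infinitely many $k\in D$. For these $k$, the set $Y\cap Z_{f,g}$ meets $P_{n(k)}$. Since $n(k)>k$, this set is infinite. ∎

Let $\mathcal B$ be an unbounded family of $\mathfrak b$ increasing functions. By the Claim, every infinite $Y$ has infinite intersection with some $Z_{f,g}$ with $f,g\in\mathcal B$. So $\mathcal J$ is tall and $\operatorname{cov}^*(\mathcal J)\le\mathfrak b$.

Given fewer than $\mathfrak d$ infinite sets $Y$, choose $f$ dominated by no $h_Y$. Then choose an increasing $g$ dominated by no $h_{Y,f}$. The set $Z_{f,g}$ has infinite intersection with each $Y$. So $\mathfrak d\le\operatorname{non}^*(\mathcal J)$.

Finally, suppose that a forcing extension contains no dominating real over $V$. Apply the Claim in the extension to any infinite $Y\subseteq P$. Both $f$ and $g$ can be chosen in $V$, so $Y$ has infinite intersection with a member of $\mathcal J\cap V$. ∎
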